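# Interaction-enabled topological pumping of arbitrarily many Rydberg electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar exchange can switch on a topological pump that is trivial for a single Rydberg atom. So far this has been shown for two atoms, with quantization established only in a truncated pair model. Here we construct a global microwave cycle that realizes the effect for every atom number $N\ge2$, and we prove its quantization for the full many-body Hamiltonian. The cycle returns an isolated atom to its initial level but displaces an interacting planar array by one synthetic unit cell. Pumping occurs in an explicit interaction window that does not shrink with $N$ and requires no spatial order. Under strong microwave dressing, a suitable trajectory has a gap bounded below independently of $N$. Its error per atom is at most $C/T^2$ for period $T$, with $C$ also independent of $N$. Interaction-enabled pumping therefore survives in the thermodynamic limit with untruncated dipolar interactions.

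---

A slow, gapped cycle of a lattice Hamiltonian transports a quantized amount of charge, and weak interactions do not alter that amount [1]. Stronger interactions can bind the pumped particles into solitons [2] or destroy the quantization [3]. They can also create a pump where free particles have none. This was predicted for bound boson pairs and correlated chains [4,5], and has been seen with Hubbard fermions [6] and matter-wave solitons [7].

The usual explanation is that interactions split and displace the degeneracy around which the cycle winds [6,8]. Huang *et al.* [9] recently demonstrated this mechanism for dipolar exchange, using two atoms in a synthetic lattice of Rydberg levels, and proposed larger arrays as the next step. Pumping has been observed in such arrays, but with a loop that already pumps single atoms [10].

The scheme of Ref. [9] does not extend directly, since its tones are matched to the energy of a two-atom triplet. It also leaks, as its authors note. The triplet $(|0,1\rangle+|1,0\rangle)/\sqrt2$ couples to $|1,1\rangle$ and to $(|0,2\rangle+|2,0\rangle)/\sqrt2$ with amplitudes in the ratio $\sqrt2:1$. Neither final state has exchange energy, so both are resonant. In the rotating-wave approximation used there, one third of the transferred probability takes the second route at any modulation speed.

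Here we give a different cycle for the same platform and prove that it pumps any number of interacting atoms without leakage. One tone dresses the atoms so that they attract, a technique familiar from polar molecules [11]. A second tone connects the dressed level to a bare one. The bare level lies below the energy of a free dressed atom but above that of an atom bound to the array. The binding is related to that of quantum strings and membranes [12,13], and here it decides whether transport occurs.

We consider $N$ fixed atoms with levels $n=0,\dots,L-1$, where $L$ is odd. With $\hbar=1$, the rotating-frame Hamiltonian is

$$H=\sum_i h_i(t)-\sum_{i<j}V_{ij}\sum_n v_nX^n_{ij},\qquad X^n_{ij}=|n,n+1\rangle_{ij}\langle n+1,n|+{\rm H.c.}\tag{1}$$

We take $V_{ij}>0$, as for a planar array with a perpendicular quantization axis, where $V_{ij}\propto|\mathbf r_i-\mathbf r_j|^{-3}$. The opposite sign is covered by $H\to-H$, which complex-conjugates the evolution. The geometry enters our bounds only through two numbers $V_\pm$ such that

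$$V_-\le V_i\equiv\sum_{j\ne i}V_{ij}\le V_+\quad\text{for all }i.$$

We set $v_n=r$ on even bonds and $v_n=1$ on odd bonds, with $0<r\le6/5$. The potassium ladder of Ref. [9] has $r\approx1.17$. The exchange conserves every level population $N_n=\sum_i|n\rangle_i\langle n|$.

The drive acts on trimers $(2m,2m+1,2m+2)$. A period $T$ consists of two steps. The first drives all trimers with even $m$ and the second all those with odd $m$, so the unit cell has four sites. All other tones are off. Relabeling the sites of a driven trimer as $0,1,2$, we choose

$$h=-\Delta|0\rangle\langle0|+2J|1\rangle\langle1|+\tfrac J2|2\rangle\langle2|-\big(J_1|0\rangle\langle1|+J_2|1\rangle\langle2|+{\rm H.c.}\big).\tag{2}$$

Each bond carries at most one tone, so no further rotating-wave approximation is needed. The space with all atoms in one driven trimer is exactly invariant.

Fix $\Delta_{\rm in}>\Delta_{\rm fin}>0$. A step has three stages:

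- (a) With $J_1=0$, raise $J_2$ from $0$ to $J$.
- (b) With $J_2=J$, move $(J_1,\Delta)$ from $(0,\Delta_{\rm in})$ to $(0,\Delta_{\rm fin})$ along any piecewise smooth path with $J_1>0$ in between.
- (c) With $J_1=0$, lower $J_2$ to $0$.

While $J_1=0$, the value of $\Delta$ is only a choice of rotating frame and can be reset freely.

A single atom is not pumped. At both ends of stage (b) its eigenstates are, in increasing order of energy,

$$|0\rangle,\qquad |g\rangle=\frac{|1\rangle+2|2\rangle}{\sqrt5},\qquad |u\rangle=\frac{2|1\rangle-|2\rangle}{\sqrt5},$$

with energies $-\Delta$, $0$ and $5J/2$. In between, $h$ is tridiagonal with nonzero couplings, so its levels never cross. Stage (c) then undoes the dressing of stage (a), and every site returns adiabatically to itself. The free singularity, at $J_1=\Delta=0$, lies outside the loop.

To see how interactions change this, note that two atoms in $|g\rangle$ attract with energy $8V_{ij}/25$ at first order. An atom moved to $|0\rangle$ loses this attraction and regains at most $rV_{ij}/5$ by exchange. The singularities should therefore move to positive $\Delta$.

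To locate them exactly, let $E_k$ be the lowest energy in the trimer with $N_0=k$, at $J_1=\Delta=0$ and $J_2=J$. On the axis $J_1=0$ the ground state belongs to the sector $k(\Delta)$ that minimizes $E_k-k\Delta$. The singularities are the values of $\Delta$ with more than one minimizer. The smallest and largest are

$$\Delta_-=\min_{k>0}\frac{E_k-E_0}{k},\qquad \Delta_+=\max_{k<N}\frac{E_N-E_k}{N-k}.\tag{3}$$

**Theorem 1.** *Let $N\ge2$ and $V_+\le J/4$. Then*

$$\frac{V_-}{20}\le\Delta_-\le\Delta_+\le\frac{3V_+}{10}.\tag{4}$$

*As $T\to\infty$, one step acts on $|0\rangle^{\otimes N}$ as follows.*

1. *If $\Delta_{\rm fin}<\Delta_-$ and $\Delta_+<\Delta_{\rm in}$, the final state is $|2\rangle^{\otimes N}$, up to a phase.*
2. *If $\Delta_+<\Delta_{\rm in}$ and $\Delta_{\rm fin}$ is nonsingular, exactly $k(\Delta_{\rm fin})$ atoms remain on site 0. In particular, all remain if $\Delta_+<\Delta_{\rm fin}$.*
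3. *If $\Delta_{\rm fin}<\Delta_-$ and $\Delta_{\rm in}<\Delta_+$ is nonsingular, the final state is orthogonal to $|2\rangle^{\otimes N}$.*

All proofs are in the Supplemental Material. They treat one step at a time, so a bounded rescaling of the exchange from one trimer to the next is allowed if each trimer meets the hypotheses.

As an example, take any connected subset of a square lattice with nearest-neighbor coupling $V\le J/40$. Then $V\le V_i<10V$. No atom is pumped for $V\le\Delta_{\rm fin}/3$. The whole array is pumped for

$$20\,\Delta_{\rm fin}<V\le\Delta_{\rm in}/3,\tag{5}$$

and complete transfer fails again for $V>20\Delta_{\rm in}$. Both the onset and the breakdown seen for a pair [9] thus occur for every size and shape, at interaction strengths bounded independently of $N$.

The displacement is a Chern number. On an infinite ladder, let $\Psi(t)$ be the eigenstate followed in case 1, and let $\mathcal T$ translate all atoms by four sites. The translates of $\Psi(t)$ are orthogonal, degenerate eigenstates. They are therefore the Wannier states of a flat $N$-particle band, in the sense of Ref. [14]. Its Zak phase is $2\pi\bar n/4$, where $\bar n=\sum_n n\langle N_n\rangle/N$. Since $\Psi(T)=\mathcal T\Psi(0)$, this phase winds once and the Chern number is $1$. For one atom every Wannier state returns to itself, so all Chern numbers vanish.

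Next we ask how slow the cycle must be. Theorem 1 takes $T\to\infty$ at fixed $N$, which leaves open whether the gap closes as the array grows. The many-body adiabatic theorem of Ref. [15] assumes both a uniform gap and rapidly decaying interactions. Recent Lee–Yang gap bounds [16] concern two-level spins. We instead obtain the gap and the dynamics together, for the polygon

$$\begin{aligned}(J_1,J_2,\Delta):\quad&(0,0,J)\to(0,J,J)\to(J,J,0)\to(\epsilon,J,-J)\\&\to(\epsilon,J,0)\to(0,J,\Delta_{\rm fin})\to(0,J,-J)\to(0,0,-J).\end{aligned}\tag{6}$$

Each edge is traversed at constant speed in time $T/14$. This is a step of the form (a)–(c) with $\Delta_{\rm in}=J$, so it does not pump a single atom. The sixth edge only retunes a tone that is off.

**Theorem 2.** *There is $c>0$, depending only on $L$ and $V_+/V_-$, with the following property. Suppose*

$$V_+\le cJ,\qquad 0<\epsilon\le cV_-,\qquad 0<\Delta_{\rm fin}<V_-/20.$$

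*Then the ground state in the driven trimer is unique along (6), with gap at least $V_-/300$. Starting from $|0\rangle^{\otimes N}$, the pumping efficiency $\eta_m=\langle N_{2m}\rangle/N$ after $m\le(L-1)/2$ steps obeys*

$$1-\eta_m\le C/T^2.\tag{7}$$

*The constant $C$ depends on $L$, $J$ and $V_\pm$, but not on $N$ or the atomic positions.*

The limit $N\to\infty$ may therefore be taken before $T\to\infty$, and transport is still exactly quantized. The probability that even one atom misses its target is at most $CN/T^2$. A period of order $\sqrt N$ thus suffices to move the entire array with high fidelity.

Finally, the quantization is robust. Positional disorder and vacancies enter only through $V_\pm$. Theorem 2 also holds after adding any static one- and two-atom terms that conserve every $N_n$, provided their norms sum to at most $cV_-$ at each atom. Weak inhomogeneous level shifts and diagonal van der Waals interactions therefore leave no residual error as $T\to\infty$.

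In summary, dipolar exchange enables a quantized pump for any number of Rydberg electrons. The interaction window, the gap and the adiabatic error per atom are all controlled uniformly in the size of the array.

These results concern the closed system (1). The gap refers to the invariant trimer space, and the protocol requires the inactive tones to be off. Theorem 1 has explicit constants and allows any path, whereas Theorem 2 needs strong dressing and the path (6). Its constants are not optimized, and we do not claim that they guarantee pumping within present Rydberg lifetimes. Faster trajectories, and a uniform gap for general paths, remain to be found.

---

# Supplemental Material for "Interaction-enabled topological pumping of arbitrarily many Rydberg electrons"

## Bounding the interaction-shifted singularities via a maximum principle

We first prove Eq. (4). Set $J_1=\Delta=0$, $J_2=J$ and $p_i=|1\rangle_i\langle1|$. We use the operator inequality

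$$X^n_{ij}\le|n,n+1\rangle\langle n,n+1|+|n+1,n\rangle\langle n+1,n|.\tag{S1}$$

The middle inequality of Eq. (4) holds because $(E_N-E_0)/N$ occurs in both extrema of Eq. (3).

*Upper bound.* Equation (S1) gives $rX^0_{ij}+X^1_{ij}\le\frac65(p_i+p_j)$. Hence $H\ge\sum_i(h_i-xp_i)$, with $x=6V_+/5\le3J/10$. On sites 1 and 2, the matrix $h-xp+x/4$ has positive trace and determinant $x(2J-3x)/16\ge0$. Thus $E_k\ge-(N-k)x/4$. Since $E_N=0$, we obtain $\Delta_+\le3V_+/10$.

*Lower bound.* Apply Eq. (S1) to $X^0$ only. The resulting operator conserves the set $M$ of atoms on site 0. For given $M$, it acts on the remaining two-level atoms as

$$H_M=\sum_{i\notin M}(h_i-w_ip_i)-\sum_{i<j,\ i,j\notin M}V_{ij}X^1_{ij},\qquad w_i=r\sum_{j\in M}V_{ij}.$$

If $e_M$ is its lowest energy, then $E_k\ge\min_{|M|=k}e_M$. When $M$ contains all atoms, $e_M=0$. Otherwise the Perron–Frobenius theorem gives a strictly positive ground state $\psi$.

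For an atom $i\notin M$ and a configuration $\sigma$ of the others, define

$$\rho_i(\sigma)=\psi(1,\sigma)/\psi(2,\sigma).$$

Divide the eigenvalue equations at $(1,\sigma)$ and $(2,\sigma)$ by the respective amplitudes, and subtract. With $\rho=\rho_i(\sigma)$, this gives

$$J(\rho^{-1}-\rho)=\tfrac32J-w_i+\Sigma_0+\Sigma_1-\Sigma_2,\tag{S2}$$

where

$$\Sigma_0=\sum_{\sigma'}t_{\sigma\sigma'}\frac{\psi(2,\sigma')}{\psi(2,\sigma)}\Big[1-\frac{\rho_i(\sigma')}{\rho}\Big],$$

$$\Sigma_1=\sum_{j:\sigma_j=1}V_{ij}\frac{\psi(1_i2_j)}{\psi(2_i1_j)},\qquad \Sigma_2=\sum_{j:\sigma_j=2}V_{ij}\frac{\psi(2_i1_j)}{\psi(1_i2_j)}.$$

Here $-t_{\sigma\sigma'}\le0$ are the off-diagonal elements that do not involve atom $i$. Undisplayed labels are those of $\sigma$.

Choose $(i,\sigma)$ to maximize $\rho$. Then $\Sigma_0,\Sigma_1\ge0$. Each fraction in $\Sigma_2$ equals a value of $\rho_j$ divided by $\rho$, so it is at most one. Therefore $w_i+\Sigma_2\le\frac65V_i\le0.3J$, and $\rho^{-1}-\rho\ge1.2$.

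Now choose $(i,\sigma)$ to minimize $\rho$. Then $\Sigma_0\le0$. Each fraction in $\Sigma_1$ equals $\rho$ divided by a value of $\rho_j$, so $\Sigma_1\le J/4$. Therefore $\rho^{-1}-\rho\le1.75$.

All ratios consequently lie in $[0.45,0.567]$. On this interval $25\rho^2-16\rho+1\le0$, which implies

$$\frac{\frac45\rho-r\rho^2}{1+\rho^2}\ge\frac1{20}.$$

Let $s_j=|1\rangle_j\langle2|+{\rm H.c.}$ Averaging over the configurations of the other atoms yields

$$\langle\psi|\tfrac25s_j-rp_j|\psi\rangle\ge\tfrac1{20}.\tag{S3}$$

Use $\psi\otimes|g\rangle^{\otimes M}$ as a trial state in the sector $N_0=0$. Since $h|g\rangle=0$ and $\langle g|1\rangle\langle2|g\rangle=2/5$,

$$E_0\le e_M-\sum_{i\in M,\ j\notin M}V_{ij}\langle\tfrac25s_j-rp_j\rangle-\frac8{25}\sum_{i<j,\ i,j\in M}V_{ij}\le e_M-\frac1{20}\sum_{i\in M}V_i.$$

Thus $E_k-E_0\ge kV_-/20$, which completes the proof of Eq. (4).

## Following the ground state through one step

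We use the adiabatic theorem in the following form [17]. Suppose a finite Hermitian matrix depends continuously and piecewise smoothly on $t/T$, and one of its eigenvalues stays simple. Then the corresponding eigenvector is followed, up to a phase, with error $O(1/T)$.

In stage (a), $|0\rangle^{\otimes N}$ is an exact eigenstate.

In stage (b), all off-diagonal elements of $H$ are nonpositive. For $J_1>0$ they connect all $3^N$ configurations, so the ground state is unique by the Perron–Frobenius theorem. For $J_1=0$ they connect each sector of fixed $N_0$, because $J_2$ flips $1\leftrightarrow2$ and $X^0$ exchanges 0 with 1. The ground state is then unique at every nonsingular $\Delta$.

Stage (b) therefore maps the ground state at $\Delta_{\rm in}$ to the ground state at $\Delta_{\rm fin}$. For $\Delta_{\rm in}>\Delta_+$ the former is $|0\rangle^{\otimes N}$. Since stage (c) conserves $N_0$, statement 2 follows.

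If $\Delta_{\rm fin}<\Delta_-$, the ground state enters stage (c) in the sector $N_0=0$. The lowest state of this sector is unique for $J_2>0$. At $J_2=0$, Eq. (S1) gives

$$H-NJ/2\ge(3J/2-V_+)N_1,$$

so that state is still unique and equals $|2\rangle^{\otimes N}$. This proves statement 1.

In statement 3, it is again the ground state at $\Delta_{\rm in}$ that evolves into $|2\rangle^{\otimes N}$. It has $N_0<N$ and is orthogonal to the actual state. Unitarity preserves this orthogonality, which completes the proof of Theorem 1. ∎

## Controlling the gap and the adiabatic error via a convergent unitary flow

We now remove, by a change of basis, all terms that create excitations from a product state. This strategy and the use of norms with a shrinking weight follow Refs. [18,19], and we implement them as a continuous flow [20]. Gap stability under summable long-range perturbations was proved for other models in Ref. [21]. The version below allows an interacting reference Hamiltonian and also bounds the dynamics, without using a light cone.

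Choose a real orthonormal one-atom basis with a distinguished state $|o\rangle$. Put

$$|O\rangle=|o\rangle^{\otimes N},\qquad \nu_i=1-|o\rangle_i\langle o|,\qquad \mathcal N=\sum_i\nu_i.$$

A *string* $S$ is a product of matrix units $|\alpha\rangle\langle\beta|$, with $(\alpha,\beta)\ne(o,o)$, on $|S|\ge1$ atoms. It is *creating* if every $\beta=o$, *annihilating* if every $\alpha=o$, and *mixed* otherwise. We use the same names for sums of such strings. Mixed operators kill both $|O\rangle$ and $\langle O|$.

Every operator has a unique expansion $\Phi=\phi_\emptyset+\sum_S\phi_SS$. Ignoring the scalar, define

$$|\Phi|_k=\max_i\sum_{S\ni i,\ |S|=k}|\phi_S|,\qquad \|\Phi\|_\kappa=\sum_{k\ge1}e^{\kappa k}|\Phi|_k,\qquad \|\Phi\|'_\kappa=\partial_\kappa\|\Phi\|_\kappa.$$

We always take $\kappa\ge\kappa_0=\ln(2L)$, and omit $\kappa$ when it is the same throughout a formula. For a vector $f$, define similarly $|f|=\max_i\sum_{\sigma:\sigma_i\ne o}|f(\sigma)|$.

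Three estimates are needed. The first is

$$\|[A,\Phi]\|\le2\|A\|'\big(\|\Phi\|+\|\Phi\|'\big).\tag{S4}$$

To prove it, note that only overlapping strings contribute. Overlapping pairs of sizes $k$ and $l$ whose union contains a given atom have total weight at most $(k+l)|A|_k|\Phi|_l$. On each shared atom, their product expands into at most $L$ terms with coefficients $\pm1$, because $|o\rangle\langle o|=1-\sum_{\alpha\ne o}|\alpha\rangle\langle\alpha|$. A resulting string of size $k+l-q$ requires between $1$ and $q$ shared atoms. Hence

$$\|[A,\Phi]\|\le2\sum_{k,l}(k+l)e^{\kappa(k+l)}|A|_k|\Phi|_l\sum_{q\ge1}(Le^{-\kappa})^q.$$

The last sum is at most one and $\|A\|\le\|A\|'$, which gives Eq. (S4).

Second, let $\Phi_\tau=e^{\tau A}\Phi e^{-\tau A}$, with $\|A\|'_\kappa\le1/2$ and $\kappa\ge\kappa_0+1$. Equation (S4) gives $\frac{d}{d\tau}\|\Phi_\tau\|_{\kappa-\tau}\le\|\Phi_\tau\|_{\kappa-\tau}$, so

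$$\|\Phi_\tau\|_{\kappa-1}\le e\|\Phi\|_\kappa\qquad(0\le\tau\le1).\tag{S5}$$

Derivatives of norms along a flow are understood as right derivatives.

Third, every string equals $\nu_iS$ or $S\nu_i$ for some $i$ in its support. A mixed string equals $\nu_iS\nu_j$ for some $i,j$ in its support. In any state, the Cauchy–Schwarz inequality therefore gives

$$|\langle\Phi\rangle|\le\|\Phi\|\sqrt{N\langle\mathcal N\rangle}\quad(\phi_\emptyset=0),\qquad\quad |\langle\Phi\rangle|\le\|\Phi\|\langle\mathcal N\rangle\quad(\Phi\text{ mixed}).\tag{S6}$$

**Lemma.** *Let $\gamma>0$, and let $H_0=H_{\rm on}+B$ be real symmetric. Here $H_{\rm on}$ is a sum of diagonal one-atom terms vanishing on $|o\rangle$, and $B$ is mixed, commutes with $\mathcal N$, and obeys $\|B\|'_{\kappa_0+2}\le b\gamma$. Assume*

$$H_0\ge\gamma\mathcal N,\qquad |H_0f|\ge\gamma k|f|\ \text{ whenever }\mathcal Nf=kf.\tag{S7}$$

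*Let $W(z)=W_0+zW_1$ with $W_0,W_1$ Hermitian. Put $\lambda=1+32b$ and assume $\|W(z)\|_{\kappa_0+2}\le\gamma/(64\lambda)$ for complex $|z|\le3$.*

*Then $H_0+W(z)$ has a unique ground state and gap at least $\gamma/2$ for $0\le z\le1$. During the sweep $z=t/\theta$, from any initial state, the mean energy $\mathcal E(z)$ above the instantaneous ground energy obeys*

$$\mathcal E(1)\le3e^2\Big[\mathcal E(0)+\frac{2N}{\gamma\theta^2}\Big].\tag{S8}$$

*Proof.* **The flow.** Starting from $H_0+W(z)$, solve $\partial_\ell H=[A,H]$, with $A$ defined as follows. Write $H=E+H_0+D+R$, where $E$ is a scalar, $D$ is mixed, and $R=R^++R^-$ contains the creating and annihilating parts. Set $A=A^+-A^-$, where $A^+$ is creating, $A^-$ is annihilating, and

$$H_0A^+|O\rangle=R^+|O\rangle,\qquad \langle O|A^-H_0=\langle O|R^-.$$

With $x=\|R\|$, Eq. (S7) gives $\|A\|'\le2x/\gamma$.

Acting on $|O\rangle$ and $\langle O|$ shows that $[A,H_0]=-R+F$, with $F$ mixed. The commutator $[A,H_{\rm on}]$ has no mixed part, so $F$ is the mixed part of $[A,B]$. By Eq. (S4), $\|F\|\le8bx$. Up to a scalar, the flow is

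$$\partial_\ell(D+R)=-R+F+[A,D+R].$$

Let the weight decrease according to $\dot\kappa=-8\lambda x/\gamma$, from $\kappa(0)=\kappa_0+2$. Put $Z=\lambda x+\|D\|$ and $Z'=\partial_\kappa Z$. Equation (S4) gives

$$\dot Z\le-\lambda x+8bx+\frac{8\lambda x}{\gamma}(Z+Z')+\dot\kappa Z'\le-\lambda x\Big(\frac34-\frac{8Z}{\gamma}\Big).$$

Initially $Z\le\gamma/32$, so $Z$ never increases and $\dot Z\le-\lambda x/2$. The flow therefore exists for all $\ell$, with

$$\int_0^\infty x\,d\ell\le\frac{\gamma}{16\lambda},\qquad \kappa\ge\kappa_0+\tfrac32,\qquad \|D\|\le\frac\gamma{32}.\tag{S9}$$

Define $U$ by $\partial_\ell U=AU$ and $U(0)=1$. The operator norm of $A$ is at most $N\|A\|$, which is integrable in $\ell$. Thus $U$ and $U^{-1}$ converge, and are bounded uniformly in $z$ at fixed $N$. The flow equation is polynomial in the matrix elements, so the limits are holomorphic for $|z|<3$ by Vitali's theorem. For real $z$, $A$ is anti-Hermitian and $U$ is unitary.

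Equation (S9) forces $R\to0$. In the limit,

$$U(H_0+W)U^{-1}=E+H_0+D.$$

The operator $H_0+D$ kills $|O\rangle$. For real $z$ it is at least $\gamma\mathcal N/2$, by Eqs. (S6), (S7) and (S9). This proves the gap.

**Dependence on $z$.** The operator $K=(\partial_zU)U^{-1}$ vanishes at $\ell=0$ and obeys $\partial_\ell K=\partial_zA+[A,K]$. Measure it with weight $\kappa(\ell)-1$. The decrease of $\kappa$ again absorbs the primed term of Eq. (S4), leaving

$$\frac{d}{d\ell}\|K\|\le\|\partial_zA\|_{\kappa_0+1}+\frac{4x}{\gamma}\|K\|.$$

For $|z|\le2$, Cauchy's formula on a unit circle and Eq. (S9) bound the integral of the first term by $1/8$. Hence $\|K\|_{\kappa_0}\le e^{1/4}/8<1$. A second use of Cauchy's formula gives, at $\ell=\infty$ and for $|z|\le1$,

$$\|K\|_{\kappa_0}\le1,\qquad\|\partial_zK\|_{\kappa_0}\le1,\qquad\|\partial_zD\|_{\kappa_0}\le\gamma/32.\tag{S10}$$

**Dynamics.** Up to a phase, the transformed state evolves under $\tilde H=H_0+D+iK/\theta$, with the scalar part of $K$ removed. In this frame $\mathcal E=\langle H_0+D\rangle\ge\gamma\langle\mathcal N\rangle/2$.

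Put $a=N/(\gamma\theta^2)$. By Eqs. (S6) and (S10), both $|\langle K\rangle|/\theta$ and $|\langle\partial_zK\rangle|/\theta$ are at most $\sqrt{2a\mathcal E}\le\mathcal E/2+a$. Also $|\langle\partial_zD\rangle|\le\mathcal E/16$. The quantity $\mathcal F=\langle\tilde H\rangle+2a$ thus satisfies

$$\mathcal E/2+a\le\mathcal F\le3(\mathcal E/2+a),\qquad \frac{d\mathcal F}{dz}=\langle\partial_z\tilde H\rangle\le2\mathcal F.$$

Integration from $z=0$ to $1$ gives Eq. (S8). ∎

## Applying the flow along the pumping trajectory

We now prove Theorem 2, including the population-conserving perturbations described in the main text. Below, $C_L$ denotes constants that depend only on $L$. Any sum of one- and two-atom terms whose norms add to at most $v$ at each atom has $\|\cdot\|'_{\kappa_0+3}\le C_Lv$, in any one-atom basis.

Consider one step, and label the trimer that should carry the array by $0,1,2$. Earlier steps may have left some atoms outside it. Their number $N_{\rm out}$ is conserved during the step, so adding $10JN_{\rm out}$ to $H$ changes no population. We include this term and work on the full ladder. All outside one-atom energies are then at least $6J$.

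**Edges 1, 2, 3 and 7.** Here the lowest one-atom level is separated from the others by $c_0J$, for an absolute constant $c_0>0$. On edges 1 and 7, Eq. (2) gives a separation of at least $J/2$. On edges 2 and 3, the lowest level could be degenerate only at $J_1=\Delta=0$. These edges avoid that point for all $0\le\epsilon\le J/2$, and compactness gives $c_0$.

At any point of these edges, take $|o\rangle$ to be the lowest level, $B=0$ and $\gamma=c_0J$. Equation (S7) is immediate. The exchange and the perturbation form $W_0$, whose norm is at most $C_LV_+\le C_LcJ$.

**Edges 4, 5 and 6.** Here $J_2=J$, $J_1\le\epsilon$ and $-J\le\Delta\le V_-/20$. Near the free singularity, the gap must come from the interaction.

Fix a point on these edges. Let $H_{\rm on}$ be the one-atom part of the drive with $J_1$ set to zero, including the added offset. Use its eigenbasis, with $|o\rangle=|g\rangle$. Call $|u\rangle$ and the outside states *heavy*, and let $N_{\rm h}=N_u+N_{\rm out}$ count them.

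Split the exchange as $\sum_{q=-2}^2G_q$, where $G_q$ changes $N_u$ by $q$. Terms with $q\ne0$ come only from the bonds $(0,1)$, $(1,2)$ and $(2,3)$. They conserve $N_0$ and $N_3$, and site 3 is undriven. Hence $[H_{\rm on},G_q]=\frac52JqG_q$ for $q\neq0$.

Put $G_\perp=\sum_{q\ne0}G_q$ and $A_0=\sum_{q\ne0}2G_q/(5Jq)$, so that $[A_0,H_{\rm on}]=-G_\perp$. Differentiating $e^{\tau A_0}(H_{\rm on}+G_0+\tau G_\perp)e^{-\tau A_0}$ gives the exact identity

$$e^{A_0}(H_{\rm on}+G_0+G_\perp)e^{-A_0}=H_{\rm on}+G_0+\int_0^1e^{\tau A_0}[A_0,G_0+\tau G_\perp]e^{-\tau A_0}d\tau.$$

Take $B=G_0-\langle O|G_0|O\rangle$ and $H_0=H_{\rm on}+B$. The operator $B$ conserves $\mathcal N=N_0+N_{\rm h}$ and is therefore mixed. By Eqs. (S4) and (S5), $e^{A_0}He^{-A_0}=H_0+W_0$, where

$$\|W_0\|_{\kappa_0+2}\le C_L\big(V_+^2/J+\epsilon+cV_-\big),\qquad \|B\|'_{\kappa_0+2}\le C_LV_+.\tag{S11}$$

It remains to verify Eq. (S7). Let $P_{ij}$ swap atoms $i$ and $j$. Using $\langle0g|X^0|g0\rangle=1/5$ and $\langle gg|X^1|gg\rangle=8/25$, we can write

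$$B=\sum_{i<j}V_{ij}\Big[\frac r5(1-P_{ij})+\chi_{ij}+Y_{ij}\Big].$$

The operator $\chi$ is diagonal, with

$$\chi(gg)=0,\qquad\chi(g0)=\chi(0g)=\frac8{25}-\frac r5\ge\frac2{25},\qquad\chi(00)=\frac8{25}.$$

On pairs containing a heavy label, we define $\chi$ as $2/25$ times the number of labels 0. The remainder $Y_{ij}$ has norm at most $C_L$. It conserves the number of heavy labels and vanishes when there are none.

Each atom on site 0 thus costs at least $2V_-/25-\Delta\ge\gamma_0$, where $\gamma_0=3V_-/100$. Consequently,

$$H_{\rm on}+\sum_{i<j}V_{ij}\chi_{ij}\ge\gamma_0\mathcal N+2JN_{\rm h}.\tag{S12}$$

The swap term is nonnegative, and the $Y$ term is at least $-C_LV_+N_{\rm h}$. For small $c$, we obtain $H_0\ge\gamma_0\mathcal N$.

For a vector with $\mathcal Nf=kf$, define

$$\mu_i=\sum_{\sigma:\sigma_i\ne g}|f(\sigma)|,\qquad \zeta_i=\sum_{\sigma:\sigma_i\ne g}N_{\rm h}(\sigma)|f(\sigma)|.$$

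Write $\mu=|f|$ and $\zeta$ for their maxima over $i$. Bound $|(H_0f)(\sigma)|$ from below using the triangle inequality and Eq. (S12), and sum over $\sigma_i\ne g$. This gives

$$|H_0f|\ge\gamma_0k\mu_i+2J\zeta_i+\frac r5\sum_jV_{ij}(\mu_i-\mu_j)-C_LV_+\zeta.\tag{S13}$$

Indeed, swaps not involving $i$ cancel in the sum. The $Y$ terms not involving $i$ contribute at most $C_LV_+\zeta_i$. Those involving $i$ contribute at most $C_L\sum_jV_{ij}(\zeta_i+\zeta_j)$.

Choose $i$ with $\zeta_i=\zeta$. For small $c$, Eq. (S13) gives $J\zeta\le|H_0f|+V_+\mu$. Next choose $i$ with $\mu_i=\mu$. The swap contribution is then nonnegative, so

$$\gamma_0k\mu\le|H_0f|+\frac{C_LV_+}{J}\big(|H_0f|+V_+\mu\big).$$

For small $c$ we have $C_LV_+\le J$ and $C_LV_+^2/J\le\gamma_0/2$. Equation (S7) follows with $\gamma=\gamma_0/4$. By Eq. (S11), $b$ can be chosen to depend only on $L$ and $V_+/V_-$.

**Joining the pieces.** Choose $c$ so that $\|W_0\|_{\kappa_0+2}\le\gamma/(128\lambda)$ at every point of all seven edges, and so that $c_0J\ge\gamma_0/4$. Divide each edge into $n_*$ equal pieces. On each piece, keep the basis, $H_0$ and $A_0$ fixed at their initial values.

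The change of the drive along a piece then supplies a term $zW_1$, with $\|W_1\|_{\kappa_0+2}\le C_LJ/n_*$ by Eq. (S5). The lemma applies once $n_*$ exceeds a value independent of $N$ and of the positions. The gap is therefore at least

$$\gamma_0/8=3V_-/800>V_-/300.$$

At the first and last vertices of (6), all tones are off. Take $|o\rangle=|0\rangle$ at the first vertex and $|o\rangle=|2\rangle$ at the last. The one-atom excitation energies lie between $J/2$ and $15J$. The remaining terms conserve all populations, so they are mixed up to a scalar. For small $c$, Eq. (S6) gives

$$\tfrac14J\mathcal N\le H-E_{\rm ground}\le16J\mathcal N.\tag{S14}$$

In particular, the ground state starts with $N_{\rm out}=0$. It keeps this value along the path because it is nondegenerate and continuous. The gap just found is thus also a gap within the driven trimer.

The excess energy does not depend on the basis used on a piece. We may therefore iterate Eq. (S8) over the $7n_*$ pieces, each of duration $\theta=T/(14n_*)$. Using Eq. (S14) at both ends, we find for every initial state

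$$\langle N-N_2\rangle_{\rm end}\le C'\langle N-N_0\rangle_{\rm start}+C''N/T^2,$$

where $C'$ and $C''$ depend only on $L$, $J$ and $V_\pm$. Site 2 of one step is site 0 of the next, and the first step starts with $\langle N-N_0\rangle=0$. At most $(L-1)/2$ iterations give Eq. (7), which proves Theorem 2. ∎
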